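\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\m}[3]{{#1}_{#2}{}^{#3}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of scattering towards the singularity for the\\ linearized Einstein--scalar field system in Kasner spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
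\maketitle

\begin{abstract}
W.~Li proved that, for the Einstein--scalar field system linearized around any subcritical Kasner spacetime, Cauchy data and asymptotic data at the singularity correspond under a Hilbert space isomorphism. We give a short, self-contained proof of this theorem, with its sharp norms and in the whole subcritical range, and of its counterpart for the wave equation.

In an orthonormal frame, each Fourier mode solves a linear ODE for two symmetric matrices and two scalars. At high frequency, a projection along the pure gauge solutions reduces this ODE to a perturbed harmonic oscillator. At low frequency we vary the constants in the velocity dominated flow, and subcriticality enters through the vanishing of two terms in the formula for the Ricci tensor. Asymptotic completeness then follows by linear algebra.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

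\section{Introduction}

\subsection{Background}

Let $D\ge2$. A (generalized) Kasner solution of the Einstein equations with a massless scalar field is given on $(0,\infty)\times\T^D$ by
\begin{equation}\label{eq:kasner}
g_{Kas}=-dt^2+\sum_{i=1}^D t^{2p_i}(dx^i)^2,\quad \phi_{Kas}=p_\phi\log t,\qquad \sum_i p_i=1,\quad \sum_i p_i^2+2p_\phi^2=1.
\end{equation}
We write $P=\operatorname{diag}(p_1,\dots,p_D)$. The solution is \emph{non-degenerate} if every $p_i<1$, and \emph{subcritical} if
\begin{equation}\label{eq:subcritical}
\delta:=\min_{i,j,k:\ i\ne j}\,(1+p_k-p_i-p_j)>0 .
\end{equation}
The choice $k=j$ shows that $1-p_i\ge\delta$ for all $i$.

A scattering theory for a linear equation on this background says which asymptotic data at $t=0$ arise from Cauchy data at $t=1$, and in which norms the correspondence is an isomorphism. Li \cite{Li} found such a theory for the wave equation and for the linearized Einstein--scalar field system. Our purpose is to prove both of his theorems in a few pages, from Fourier series and elementary facts about linear ODEs. The norms depend on the time at which each mode stops oscillating.

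\begin{definition}
For $\lambda\in\Z^D\setminus\{0\}$, let $t_{\lambda*}$ be the unique $t>0$ with $|t^{1-P}\lambda|=1$, and let $t_{0*}=1$. For a function $F$, the operator $F(\mathcal T_*)$ is the Fourier multiplier with symbol $F(t_{\lambda*})$.
\end{definition}

We also abbreviate
\[
\Delta_t=\sum_a t^{2-2p_a}\partial_a^2,\qquad \mathcal X^s=C^0((0,\infty),H^{s+1}\times H^s)\cap C^1((0,\infty),H^s\times H^{s-1}).
\]

\subsection{Scattering for the wave equation in Kasner}

In first-order form, the wave equation is
\begin{equation}\label{eq:wave}
t\partial_t\phi=\psi,\qquad t\partial_t\psi=\Delta_t\phi .
\end{equation}
Put $\varphi=\phi-\psi\log t$. Let $\mathcal W^s_\infty$ be the Hilbert space of pairs $(\psi_\infty,\varphi_\infty)$ for which both $\psi_\infty$ and $\varphi_\infty+\log(\mathcal T_*)\psi_\infty$ lie in $H^{s+\frac12}$.

\begin{theorem}[{\cite[Theorem 1.3]{Li}}]\label{thm:wave}
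Let the background be non-degenerate. In (i) and (ii), let $s>\frac D2+1$.
\begin{enumerate}[(i)]
\item (Existence of the scattering operator) Data in $H^{s+1}\times H^s$ at $t=1$ determine a unique classical solution of \eqref{eq:wave}. It lies in $\mathcal X^s$, and as $t\to0$ the pair $(\psi,\varphi)$ converges in $H^s$ to an element of $\mathcal W^s_\infty$.
\item (Asymptotic completeness) Each element of $\mathcal W^s_\infty$ is the limit of exactly one such solution.
\item (Scattering isomorphism) For every $s\in\R$, this correspondence extends to a Hilbert space isomorphism $H^{s+1}\times H^s\to\mathcal W^s_\infty$.
\end{enumerate}
\end{theorem}

\subsection{Scattering for linearized gravity in Kasner}

\subsubsection{The linearized system}

We use the system of \cite[Proposition 4.2]{Li}, with constant mean curvature slices and zero shift. The unknowns $\eta,\kappa,\phi,\psi,\nu$ are the normalized perturbations of the spatial metric, the Weingarten map, the scalar field, its normal derivative, and the lapse. We regard $\eta=(\m\eta ij)$ and $\kappa=(\m\kappa ij)$ as matrices with row index $i$. The equations are
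\begin{equation}\label{eq:system}
\begin{gathered}
t\partial_t\eta=\kappa+2[P,\eta]-\nu P,\qquad
t\partial_t\kappa=\mathcal R-\big(t^{2-2p_j}\partial_i\partial_j\nu\big)_{ij}+\nu P,\\
t\partial_t\phi=\psi+p_\phi\nu,\qquad t\partial_t\psi=\Delta_t\phi-p_\phi\nu,\qquad (1-\Delta_t)\nu=-\tr\mathcal R,
\end{gathered}
\end{equation}
where $\mathcal R$ is $t^2$ times the linearized spatial Ricci tensor:
\[
\m{\mathcal R}ij=\Delta_t\m\eta ij+t^{2-2p_j}\partial_i\partial_j\tr\eta-\sum_a\big(t^{2-2p_a}\partial_i\partial_a\m\eta aj+t^{2-2p_j}\partial_j\partial_a\m\eta ia\big).
\]
The \emph{constraints} are
\begin{gather}
\tr\kappa=0,\qquad t^{-P}\eta\,t^{P}\ \text{ and }\ t^{-P}(\kappa+[P,\eta])\,t^{P}\ \text{ are symmetric},\label{eq:sym}\\
2p_\phi\psi-\tr(P\kappa)=\tfrac12\tr\mathcal R,\qquad
\sum_j\partial_j\m\kappa ij+\partial_i\big(2p_\phi\phi-\tr(P\eta)\big)+p_i\partial_i\tr\eta=0.\label{eq:constraints}
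\end{gather}

\subsubsection{Renormalized variables and gauge}

The quantities that will converge as $t\to0$ are $\kappa$, $\psi$ and
\begin{equation}\label{eq:renorm}
\m\Ups ij=\m\eta ij+\m\kappa ji\int_t^1\rho^{2p_i-2p_j}\frac{d\rho}\rho,\qquad \varphi=\phi-\psi\log t.
\end{equation}
The \emph{asymptotic constraints} on $(\Ups_\infty,\kappa_\infty,\varphi_\infty,\psi_\infty)$ are \eqref{eq:sym}--\eqref{eq:constraints} for this quadruple in place of $(\eta,\kappa,\phi,\psi)$, with $t=1$ and with $\mathcal R$ replaced by $0$. We set
\begin{equation}\label{eq:tilde}
\m{(\tilde\Ups_\infty)}ij=\m{(\Ups_\infty)}ij-\Big(\int_{\mathcal T_*}^1\rho^{2p_i-2p_j}\frac{d\rho}\rho\Big)\m{(\kappa_\infty)}ji,\qquad \tilde\varphi_\infty=\varphi_\infty+\log(\mathcal T_*)\psi_\infty .
\end{equation}
A time-independent vector field $X$ on $\T^D$ acts by the gauge transformation
\begin{equation}\label{eq:gauge}
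\m\eta ij\mapsto\m\eta ij+\tfrac12\big(\partial_iX^j+t^{2p_i-2p_j}\partial_jX^i\big),\qquad
\m\kappa ij\mapsto\m\kappa ij-(p_i-p_j)\partial_iX^j .
\end{equation}
This adds $\frac12(\partial_iX^j+\partial_jX^i)$ to $\m\Ups ij$ and leaves the scalars unchanged. We call a matrix field $A$ \emph{harmonic} if $2\sum_j\partial_j\m Aij=\partial_i\tr A$ for all $i$.

\subsubsection{The scattering theorem}

Let $\Hs_{C,c}$ be the space of Cauchy data $(\eta,\kappa,\phi,\psi)\in H^{s+1}\times H^s\times H^{s+1}\times H^s$ at $t=1$ that satisfy the constraints and have $\eta$ harmonic. Let $\Hs_{\infty,c}$ be the space of asymptotic data that satisfy the asymptotic constraints, have $\tilde\Ups_\infty$ harmonic, and have finite squared norm
\begin{equation}\label{eq:norm}
\sum_{i,j}\Big(\|\mathcal T_*^{p_j-p_i}\m{(\kappa_\infty)}ij\|_{H^{s+\frac12}}^2+\|\mathcal T_*^{p_j-p_i}\m{(\tilde\Ups_\infty)}ij\|_{H^{s+\frac12}}^2\Big)+\|\psi_\infty\|_{H^{s+\frac12}}^2+\|\tilde\varphi_\infty\|_{H^{s+\frac12}}^2 .
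\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{Li}}]\label{thm:main}
Let the background be subcritical. In (i) and (ii), let $s>\frac D2+4+\frac5\delta$.
\begin{enumerate}[(i)]
\item (Existence of the scattering operator) Data in $\Hs_{C,c}$ determine a unique classical solution of \eqref{eq:system}--\eqref{eq:constraints}. The pairs $(\eta,\kappa)$ and $(\phi,\psi)$ lie in $\mathcal X^s$, and as $t\to0$,
\begin{equation}\label{eq:conv}
(\Ups,\kappa)\to(\Ups_\infty,\kappa_\infty)\ \text{ in }C^3,\qquad(\varphi,\psi)\to(\varphi_\infty,\psi_\infty)\ \text{ in }H^s .
\end{equation}
There is a vector field $X\in H^{s+\frac12}$ whose gauge transformation takes this limit into $\Hs_{\infty,c}$. We write $\mathcal S_\downarrow$ for the map from the Cauchy data to the transformed limit.
\item (Asymptotic completeness) For each element of $\Hs_{\infty,c}$, exactly one of the solutions in (i) converges to it in the sense of \eqref{eq:conv} after some gauge transformation. The vector field of this transformation lies in $H^{s+\frac12}$. We write $\mathcal S_\uparrow$ for the map from the asymptotic data to the Cauchy data.
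\item (Scattering isomorphism) For every $s\in\R$, the map $\mathcal S_\downarrow$ extends to a Hilbert space isomorphism $\Hs_{C,c}\to\Hs_{\infty,c}$, whose inverse extends $\mathcal S_\uparrow$.
\end{enumerate}
\end{theorem}

\begin{remark}
We record three differences from the statement printed in \cite{Li}.
\begin{enumerate}[(a)]
\item The integral in \eqref{eq:tilde} appears there with both signs, and the asymptotic gauge condition once carries an extra factor $2$. We follow part (iii) of that theorem and \cite[Definitions 7.1--7.2]{Li}, which is the version proved there.
\item A second form of the momentum constraint is listed there. In the notation of Section~\ref{sec:frame} it reads $M+P\Gamma=0$. It agrees with our $M=0$ in harmonic gauge, and so adds no condition to either space of data.
\item In (ii), \cite{Li} asserts only that $X\in H^{s-1}$.
\end{enumerate}
\end{remark}

\subsection{Features of the proof}

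As in \cite{Li}, we treat each Fourier mode separately before and after $t_{\lambda*}$. Three observations shorten the argument.
\begin{enumerate}[1.]
\item \emph{The renormalization is variation of constants.} In terms of the two symmetric matrices in \eqref{eq:sym}, the velocity dominated part of the system has constant coefficients in $\log t$ and acts entry by entry. The variables \eqref{eq:renorm} are the solution pulled back by this flow, so their equations never have to be expanded. The low-frequency estimate becomes one weighted bound on the Ricci tensor. This replaces the case-by-case cancellations of \cite[Proposition 6.4]{Li}, and the symmetry conditions at $t=0$ hold automatically.

\item \emph{The choice of gauge is a projection.} We solve only the system with zero shift. The harmonic gauge enters as an algebraic projection along explicit solutions, and no equation for the shift is needed. The projected solution obeys a scalar oscillator estimate on all of $[t_{\lambda*},\infty)$. There is thus no mid-frequency regime, no frequency adapted gauge, and no intermediate version of the theorem.

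\item \emph{Only one direction has to be constructed.} The scattering map of a mode is an injective endomorphism of a finite-dimensional space, and is therefore onto. The constraints solve a scalar wave equation, which matches them with their asymptotic form. We need no Fuchsian existence theorem, elliptic-hyperbolic theory or density argument.
\end{enumerate}

\subsection{Relationship to previous literature}

The theorems and their norms are due to Li \cite{Li}. So are the plan of using harmonic gauge at high frequency and zero shift at low frequency, and the use of the constraints to gain powers of the frequency in Section~\ref{sec:high}. Earlier, Ringstr\"om \cite{Ringstrom} treated the wave equation with an arbitrarily small loss of derivatives. Rodnianski and Speck \cite{RS} obtained limits of the type \eqref{eq:conv} for nearly isotropic backgrounds.

The only other proof we know is by Sabitbek and Shao \cite{SS}. They recover Li's results from a general theory of weakly hyperbolic singular systems, which uses three zones and higher-order renormalizations. They also obtain energy estimates for all non-degenerate exponents, which we do not attempt. As they point out, the division into zones was already used for weakly hyperbolic equations, for instance in \cite{DR}. Petersen \cite{Petersen} studies a different problem, the linear instability of vacuum Kasner spacetimes in the causal future of one observer.

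That the spatial curvature involves only the exponents in \eqref{eq:subcritical} is the mechanism behind the heuristics of \cite{LK,DHS}. Fournodavlos, Rodnianski and Speck \cite{FRS} exploited it through orthonormal frames in their proof of nonlinear stability. Proposition~\ref{prop:low} is a linear form of this mechanism. Our two ODE lemmas are versions of the classical Liouville--Green transformation and of asymptotic integration with integrable coefficients; see \cite{Eastham}. No result from these works is used below.

\subsection{Outline of the paper}

Section~\ref{sec:wave} contains the two ODE lemmas and the proof of Theorem~\ref{thm:wave}. Section~\ref{sec:frame} rewrites the linearized system. Sections~\ref{sec:high} and~\ref{sec:low} treat high and low frequencies, and Section~\ref{sec:scat} proves Theorem~\ref{thm:main}.

\subsection*{Notation}

A dot denotes $t\partial_t$. There is no summation convention. Norms of vectors and matrices are Euclidean, and $a\odot b=\frac12(ab^\top+ba^\top)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the background, unless we say otherwise.

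The Fourier coefficient at $\lambda$ is that of $e^{\mathrm i\lambda\cdot x}$, and we usually drop the subscript $\lambda$. The mode equations have real coefficients, so we treat real and imaginary parts separately. They are also unchanged under $\lambda\mapsto-\lambda$, so real data give real solutions and real limits.

\section{Scattering for the scalar wave equation}\label{sec:wave}

In this section, $\delta$ may be any positive number with $\delta\le1-\max_ip_i$.

\subsection{Fourier decomposition and preliminary lemmas}

Fix $\lambda\ne0$ and put
\[
\xi=t^{1-P}\lambda,\qquad\tau=|\xi|,\qquad T=t_{\lambda*},\qquad r=t/T,\qquad\ell=1+|\log r|.
\]
Since $\dot\xi=(1-P)\xi$, the rate $\mu=\dot\tau/\tau=1-\tau^{-2}\xi^\top P\xi$ satisfies $\delta\le\mu\le2$ and $|\dot\mu|\lesssim1$. Using $\tau(T)=1$ and $\tau(1)=|\lambda|\ge1$, we get
\begin{gather}
\int_T^\infty\frac1\tau\frac{dt}t\le\frac1\delta,\qquad \tau\le t^\delta|\lambda|\ \text{ for }t\le1,\qquad 1\le T^{-1}\le|\lambda|^{1/\delta},\label{eq:tauhigh}\\
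|\xi_i|\le r^{1-p_i}\quad\text{and}\quad\tau\le r^\delta\quad\text{for }t\le T.\label{eq:taulow}
\end{gather}

\begin{lemma}[High frequencies]\label{lem:high}
Let $u,v$ take values in a Euclidean space and solve $\dot u=v+f_1$, $\dot v=-\tau^2u+f_2$ for $t\ge T$. With $N=\tau|u|+|v|$, suppose that
\begin{equation}\label{eq:hyp}
|f_1|\lesssim N/\tau,\qquad|f_2|\lesssim N,\qquad|\langle u,f_1\rangle|\lesssim N^2/\tau^3,\qquad|\langle v,f_2\rangle|\lesssim N^2/\tau .
\end{equation}
Then $\En=\tau|u|^2+\tau^{-1}|v|^2$ satisfies $\En(t)\asymp\En(1)$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Let $w=v+\frac\mu2u$ and $\mathcal F=\tau|u|^2+\tau^{-1}|w|^2$. As $\tau\ge1$, we have $\mathcal F\asymp\En\asymp N^2/\tau$. Differentiation gives
\[
\tfrac12\dot{\mathcal F}=\tau\langle u,f_1\rangle+\tau^{-1}\Big\langle v+\tfrac\mu2u,\ f_2+\tfrac\mu2f_1+\big(\tfrac{\dot\mu}2-\tfrac{\mu^2}4\big)u\Big\rangle=O(N^2/\tau^2)=O(\mathcal F/\tau).
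\]
Apply Gr\"onwall's inequality in both directions, using \eqref{eq:tauhigh}.
\end{proof}

\begin{lemma}[Low frequencies]\label{lem:low}
Let $A(t)$ be a continuous family of matrices on $(0,T]$ with $|A|\lesssim r^\delta$. Every solution of $\dot Y=AY$ has a limit $Y(0)$, and
\[
|Y(t)|\asymp|Y(T)|,\qquad|Y(t)-Y(0)|\lesssim r^\delta|Y(T)|\qquad(0\le t\le T).
\]
The linear map $\Omega:Y(T)\mapsto Y(0)$ is bijective.
\end{lemma}

\begin{proof}
Since $\int_0^Tr^\delta\,dt/t=1/\delta$, Gr\"onwall's inequality in both directions gives the first estimate for $t>0$. Then $|\dot Y|\lesssim r^\delta|Y(T)|$, which gives the limit and the second estimate. The first estimate persists at $t=0$, so $\Omega$ is injective, hence bijective.
\end{proof}

\subsection{Construction of the scattering isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
For $\lambda=0$, both $\psi$ and $\varphi$ are constant. For $\lambda\ne0$ we have $\dot\phi=\psi$ and $\dot\psi=-\tau^2\phi$, so Lemma~\ref{lem:high} applies to $(u,v)=(\phi,\psi)$ with $f_1=f_2=0$.

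For $t\le T$ let $Y=(\phi-\psi\log r,\psi)=(\varphi+\psi\log T,\psi)$. Then $\dot Y=\tau^2\phi\,(\log r,-1)$ and $|\phi|\le\ell|Y|$. Since $\ell^2\tau^2\lesssim r^\delta$, Lemma~\ref{lem:low} applies. Thus the Cauchy data of the mode correspond bijectively to $Y(0)$, and
\[
|Y(0)|^2\asymp\En(T)\asymp\En(1)=|\lambda|\phi(1)^2+|\lambda|^{-1}\psi(1)^2 .
\]
Multiplying by $|\lambda|^{2s+1}$ and summing gives the isomorphism in (iii).

Two further bounds allow us to sum the solutions themselves. On a compact interval $I\subset(0,\infty)$ we have $\tau\asymp_I|\lambda|$, and $I\subset[T,\infty)$ for all but finitely many $\lambda$. Hence
\begin{equation}\label{eq:compact}
\sup_{t\in I}\big(|\lambda|^2\phi^2+\psi^2\big)\lesssim_I|\lambda|\,\En(1).
\end{equation}
For $t\le1$, let $t'=\max\{t,T\}$. We use $\En(t)\lesssim\En(1)$ if $t\ge T$, and $|Y(t)|^2\lesssim\En(1)$ if $t\le T$. Together with \eqref{eq:tauhigh}, these give
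\begin{equation}\label{eq:scalarsup}
\psi^2+\varphi^2\lesssim(1+\log^2t')\,\tau(t')\,\En(1)\lesssim|\lambda|\,\En(1).
\end{equation}
After multiplication by $|\lambda|^{2s}$, the right-hand sides of \eqref{eq:compact} and \eqref{eq:scalarsup} are summable. By dominated convergence, the Fourier series is continuous in time with values in $H^{s+1}\times H^s$, and $(\psi,\varphi)$ converges in $H^s$ as $t\to0$. The equations then place the solution in $\mathcal X^s$, and it is classical by Sobolev embedding. Uniqueness in (i) and (ii) holds mode by mode.
\end{proof}

\section{The linearized Einstein--scalar field system around Kasner}\label{sec:frame}

From now on the background is subcritical and $\delta$ is given by \eqref{eq:subcritical}. We fix a mode $\lambda\ne0$ until the proof of Theorem~\ref{thm:main}.

\subsection{The equations in an orthonormal frame}

Define
\begin{equation}\label{eq:frame}
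E=t^{-P}\eta\,t^P,\qquad S=t^{-P}(\kappa+[P,\eta])\,t^P,\qquad U=(E,S,\phi,\psi).
\end{equation}
Condition \eqref{eq:sym} says that $U$ lies in the fixed vector space
\[
\V=\{(E,S,\phi,\psi):\ E=E^\top,\ S=S^\top,\ \tr S=0\}.
\]
For any matrix function $A$ we have $t\partial_t(t^{-P}At^P)=t^{-P}(\dot A-[P,A])t^P$. For $U\in\V$, the system \eqref{eq:system} therefore becomes
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot E&=S-\nu P,&\qquad\dot S&=[P,[P,E]]+R+\nu(\xi\xi^\top+P),\\
\dot\phi&=\psi+p_\phi\nu,&\dot\psi&=-\tau^2\phi-p_\phi\nu,
\end{aligned}
\end{equation}
where $R=t^{-P}\mathcal R\,t^P$ and $\nu$ are given by
\begin{equation}\label{eq:R}
R=-\tau^2E+\xi\odot\Gamma,\qquad\Gamma=2E\xi-(\tr E)\xi,\qquad(1+\tau^2)\nu=-\tr R .
\end{equation}
The right-hand sides for $\dot E$ and $\dot S$ are symmetric, and $\tr\dot S=\tr R+(1+\tau^2)\nu=0$. So \eqref{eq:ode} is a linear ODE on $\V$, and its solutions exist on $(0,\infty)$. By ODE uniqueness, they are exactly the modes of solutions of \eqref{eq:system} whose data satisfy \eqref{eq:sym}. The mode of $\eta$ is harmonic exactly when $\Gamma=0$.

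The remaining constraints \eqref{eq:constraints} are $h=0$ and $M=0$, where
\begin{gather*}
h=h_0-\tfrac12\tr R,\qquad h_0=2p_\phi\psi-\tr(PS),\\
M=(S-[P,E])\xi+\big(2p_\phi\phi-\tr(PE)\big)\xi+(\tr E)P\xi .
\end{gather*}
We also write $m=t^{P-1}M=\kappa\lambda+(2p_\phi\phi-\tr(PE))\lambda+(\tr E)P\lambda$.

\begin{lemma}[Propagation of constraints]\label{lem:prop}
Solutions of \eqref{eq:ode} satisfy
\begin{equation}\label{eq:prop}
\dot m=h\lambda,\qquad\dot h=-\xi\cdot M=-\lambda^\top t^{2-2P}m .
\end{equation}
In particular, if $h$ and $M$ vanish at one time, then they vanish at all times.
\end{lemma}

\begin{proof}
From \eqref{eq:R}, we have $\frac12\tr R=\xi^\top E\xi-\tau^2\tr E$ and $R\xi=\frac12(\tr R)\xi$. Recall that $t^{-P}\dot\kappa\,t^P=R+\nu(\xi\xi^\top+P)$, $\tr P=1$ and $\tr P^2+2p_\phi^2=1$. Hence
\[
t^{1-P}\dot m=R\xi+\nu(\tau^2\xi+P\xi)+(h_0+\nu)\xi-\nu P\xi=\big(\tfrac12\tr R+(1+\tau^2)\nu+h_0\big)\xi=h\xi .
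\]
Writing $b=\xi^\top P\xi$ and using the lapse equation, we also find
\begin{align*}
\dot h_0&=-\tau^2\big(2p_\phi\phi-\tr(PE)\big)+b\tr E-2\xi^\top PE\xi-(1+b)\nu,\\
-\tfrac12\tr\dot R&=-\xi^\top S\xi-2b\tr E+2\xi^\top PE\xi+(1+b)\nu .
\end{align*}
The sum of these is $-\xi\cdot M$, because $[P,E]$ is antisymmetric.
\end{proof}

We call a solution \emph{constrained} if $h=0$ and $M=0$.

\subsection{Scattering data at \texorpdfstring{$t=0$}{t=0}}

The \emph{free}, or velocity dominated, system on $\V$ is
\begin{equation}\label{eq:free}
\dot E=S,\qquad\dot S=[P,[P,E]],\qquad\dot\phi=\psi,\qquad\dot\psi=0 .
\end{equation}
Its solution operator from time $t$ to time $\rho t$ depends only on $\rho$, and we denote it by $\Phi_\rho$. It acts on each pair $(E_{ij},S_{ij})$ separately, through the matrix
\begin{equation}\label{eq:Phi}
\begin{pmatrix}\cosh d\sigma&d^{-1}\sinh d\sigma\\ d\sinh d\sigma&\cosh d\sigma\end{pmatrix}=O\big((1+|\sigma|)e^{|d\sigma|}\big),\qquad d=p_i-p_j,\quad\sigma=\log\rho .
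\end{equation}
Here $d^{-1}\sinh d\sigma$ means $\sigma$ if $d=0$. On $(\phi,\psi)$ it acts by the same matrix with $d=0$.

Since $(S-[P,E])^\top=S+[P,E]$, the first two equations of \eqref{eq:free} read $\dot\kappa=0$ and $\m{\dot\eta}ij=t^{2p_i-2p_j}\m\kappa ji$ in the original variables. Comparing with \eqref{eq:renorm}, we obtain, for any $\V$-valued $U(t)$,
\begin{equation}\label{eq:pullback}
\Phi_{1/t}U(t)=(\Ups,\ \kappa+[P,\Ups],\ \varphi,\ \psi)(t).
\end{equation}
It is therefore natural to identify asymptotic data with the free solution whose value at time $1$ is $(\Ups_\infty,\kappa_\infty+[P,\Ups_\infty],\varphi_\infty,\psi_\infty)$. By \eqref{eq:tilde}, the value of this solution at time $T$ is
\begin{equation}\label{eq:Uinf}
U_\infty=\big(T^{-P}\tilde\Ups_\infty T^P,\ T^{-P}(\kappa_\infty+[P,\tilde\Ups_\infty])T^P,\ \tilde\varphi_\infty,\ \psi_\infty\big).
\end{equation}
We use $U_\infty$ to represent the mode of the asymptotic data. Its contribution to \eqref{eq:norm} is comparable to $|\lambda|^{2s+1}|U_\infty|^2$. The asymptotic gauge condition is $\Gamma=0$ for $U_\infty$ at time $T$.

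Along free solutions, the computation in Lemma~\ref{lem:prop} reduces to
\begin{equation}\label{eq:freeprop}
\dot h_0=0,\qquad\dot m=h_0\lambda .
\end{equation}
The conditions $h_0=0$, $m=0$ thus hold at time $1$ if and only if they hold at time $T$. So the asymptotic constraints say that $U_\infty\in\V$, and that $h_0$ and $m$ vanish for $U_\infty$ at time $T$.

\subsection{Spatial gauge}

For $Z\in\R^D$, put $z=t^{P-1}Z$ and $a=\xi z^\top=t^{-P}\lambda Z^\top t^P$, and define
\[
G_t(Z)=\big(\xi\odot z,\ \tfrac12[P,a^\top-a],\ 0,\ 0\big)\in\V .
\]
In the variables \eqref{eq:frame}, the transformation \eqref{eq:gauge} adds $G_t(\mathrm iX_\lambda)$ to $U$.

\begin{lemma}\label{lem:gauge}
For fixed $Z$, the function $G_t(Z)$ solves both \eqref{eq:ode} and \eqref{eq:free}. It has $h=h_0=0$, $M=0$ and $\Gamma=\tau^2z$.
\end{lemma}

\begin{proof}
The identities $\dot a=-[P,a]$ and $\dot a^\top=[P,a^\top]$ give \eqref{eq:free}. Substituting $E=\xi\odot z$ in \eqref{eq:R} gives $\Gamma=\tau^2z$, then $R=0$, and then $\nu=0$. So \eqref{eq:ode} holds too. The diagonal of $S$ vanishes, so $h=h_0=0$. Finally,
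\[
(S-[P,E])\xi=-[P,a]\xi=\tr(PE)\xi-(\tr E)P\xi,
\]
which is $M=0$.
\end{proof}

Consequently, for each $t$ and $U\in\V$ there is exactly one $Z$ for which $U-G_t(Z)$ has $\Gamma=0$ at time $t$. We write
\[
Z_t(U)=\tau^{-2}t^{1-P}\Gamma,\qquad\pi_tU=U-G_t(Z_t(U)).
\]
The map $\pi_t$ is a projection with kernel $G_t(\R^D)$. Since $\tau(T)=1$ and $T\le1$,
\begin{equation}\label{eq:proj}
|\pi_TU|+|Z_T(U)|\lesssim|U| .
\end{equation}

\section{The high-frequency energy estimate}\label{sec:high}

For a solution $U$ of \eqref{eq:ode}, let $Z(t)=Z_t(U(t))$ and $\hat U(t)=\pi_tU(t)=(\hat E,\hat S,\phi,\psi)$, and set
\[
\En(t)=\tau\big(|\hat E|^2+\phi^2\big)+\tau^{-1}\big(|\hat S|^2+\psi^2\big).
\]

\begin{proposition}\label{prop:high}
If $U$ is constrained, then for all $t\ge T$,
\[
\En(t)\asymp\En(1),\qquad|t^{P-1}\dot Z|\lesssim\tau^{-3/2}\En(1)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gauge}, $\hat U=U-G_t(Z(t))$ satisfies the constraints, and it solves \eqref{eq:ode} with the extra source $-G_t(\dot Z)$. We drop the hats, and put $u=(E,\phi)$, $v=(S,\psi)$ and $c=t^{P-1}\dot Z$. Since $\Gamma=0$, we have $R=-\tau^2E$. The equations therefore have the form of Lemma~\ref{lem:high}, with
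\begin{equation}\label{eq:f}
f_1=(-\xi\odot c,0)+O(|\nu|),\qquad f_2=(\nu\xi\xi^\top,0)+O(|E|+|\nu|+\tau|c|).
\end{equation}

The constraints make $E$ and $S$ almost orthogonal to $\xi$. Indeed, with $N=\tau|u|+|v|$, the constraint $h=0$ gives $\tau^2|\tr E|\lesssim N$. The lapse equation gives $|\nu|\le|\tr E|$, and $\Gamma=0$ gives $E\xi=\frac12(\tr E)\xi$. The constraint $M=0$ gives $|S\xi|\lesssim\tau|u|$. In summary,
\begin{equation}\label{eq:transverse}
|\nu|\lesssim N/\tau^2,\qquad|E\xi|\lesssim N/\tau,\qquad|S\xi|\lesssim N .
\end{equation}
To bound $c$, differentiate $\Gamma=0$, using $\dot E=S-\nu P-\xi\odot c$ and $\tr S=0$:
\[
0=2S\xi-\nu(2P\xi-\xi)-\tau^2c+O(\tau|E|).
\]
Hence $|c|\lesssim N/\tau^2$.

It now follows from \eqref{eq:f} and \eqref{eq:transverse} that $|f_1|\lesssim N/\tau$ and $|f_2|\lesssim N$, and that
\begin{align*}
\langle u,f_1\rangle&=-c\cdot E\xi+O(N^2/\tau^3)=O(N^2/\tau^3),\\
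\langle v,f_2\rangle&=\nu\,\xi\cdot S\xi+O(N^2/\tau)=O(N^2/\tau).
\end{align*}
This is \eqref{eq:hyp}, so $\En(t)\asymp\En(1)$. Since $N^2\asymp\tau\En$, the bound on $c$ is the second assertion.
\end{proof}

\section{The low-frequency estimate}\label{sec:low}

For a solution $U$ of \eqref{eq:ode} and $t\le T$, put
\[
Y(t)=\Phi_{1/r}U(t).
\]
This is the value at time $T$ of the free solution that agrees with $U$ at time $t$. In particular, $Y(T)=U(T)$.

\subsection{Convergence to a limit}

\begin{proposition}\label{prop:low}
We have $\dot Y=A(t)Y$, where $A$ is independent of $U$ and $|A|\lesssim r^\delta$. Moreover $|\tr R|\lesssim r^\delta|Y|$.
\end{proposition}

\begin{proof}
Subtracting \eqref{eq:free} from \eqref{eq:ode} gives $\dot Y=\Phi_{1/r}B$, where
\[
B=\big(-\nu P,\ R+\nu(\xi\xi^\top+P),\ p_\phi\nu,\ -\tau^2\phi-p_\phi\nu\big)
\]
is linear in $U=\Phi_rY$. Let $\omega_{ij}=r^{-|p_i-p_j|}$. By \eqref{eq:Phi}, the maps $\Phi_r$ and $\Phi_{1/r}$ multiply the size of the $(i,j)$ entries by $O(\ell\omega_{ij})$, and that of the scalars by $O(\ell)$. In particular,
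\[
|E_{ij}|\lesssim\ell\omega_{ij}|Y|,\qquad|\phi|\lesssim\ell|Y| .
\]
We claim that
\begin{equation}\label{eq:ricci}
\omega_{ij}|R_{ij}|\lesssim\ell r^{2\delta}|Y| .
\end{equation}

Subcriticality and \eqref{eq:taulow} give two inequalities:
\begin{equation}\label{eq:two}
|\xi_k|\,\omega_{ij}\le r^\delta\quad\text{if }k\notin\{i,j\},\qquad\qquad|\xi_i\xi_j|\,\omega_{ij}\le r^{2\delta}\quad\text{for all }i,j .
\end{equation}
Indeed, if $p_i\ge p_j$, the respective powers of $r$ are $1+p_j-p_i-p_k$ and $2-2p_i$. Now \eqref{eq:R} reads
\[
R_{ij}=\sum_k\big(\xi_i\xi_kE_{kj}+\xi_j\xi_kE_{ik}-\xi_k^2E_{ij}-\xi_i\xi_jE_{kk}\big),
\]
and \emph{the summand vanishes when $k=i$ or $k=j$}. For the other values of $k$, we need each of
\[
|\xi_i\xi_k|\,\omega_{ij}\omega_{kj},\qquad|\xi_j\xi_k|\,\omega_{ij}\omega_{ik},\qquad\xi_k^2\,\omega_{ij}^2,\qquad|\xi_i\xi_j|\,\omega_{ij}
\]
to be at most $r^{2\delta}$. For the last two this is \eqref{eq:two}. If $i\ne j$, the first is the product of $|\xi_k|\omega_{ij}\le r^\delta$ and $|\xi_i|\omega_{kj}\le r^\delta$. If $i=j$, it equals $|\xi_i\xi_k|\omega_{ik}\le r^{2\delta}$. The second is the first with $i$ and $j$ exchanged. This proves \eqref{eq:ricci}.

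Taking $i=j$, we get $|\nu|\le|\tr R|\lesssim\ell r^{2\delta}|Y|$. The other terms of $B$ now obey the same weighted bound as $R$, because $P$ is diagonal, $|\xi_i\xi_j|\omega_{ij}\le1$ and $\tau^2\le r^{2\delta}$. Hence $|\dot Y|\lesssim\ell^2r^{2\delta}|Y|\lesssim r^\delta|Y|$.
\end{proof}

Lemma~\ref{lem:low} therefore provides a limit $Y(0)=\Omega U(T)$, where $\Omega$ is an automorphism of $\V$ and
\begin{equation}\label{eq:Omega}
|\Omega|+|\Omega^{-1}|\lesssim1,\qquad\Omega\,G_T(Z)=G_T(Z)\quad\text{for all }Z .
\end{equation}
The last identity holds because $Y$ is constant when $U=G_t(Z)$, by Lemma~\ref{lem:gauge}. Since $\Phi_{1/t}U(t)=\Phi_{1/T}Y(t)$, formula \eqref{eq:pullback} shows that the modes of $\Ups,\kappa,\varphi,\psi$ converge. Their limit is represented by $U_\infty=Y(0)$.

\subsection{The asymptotic constraints}

\begin{proposition}\label{prop:constraints}
A solution $U$ of \eqref{eq:ode} is constrained if and only if $U_\infty$ satisfies the asymptotic constraints.
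\end{proposition}

\begin{proof}
In this proof, constants may depend on $\lambda$ and $U$. Let $h_\infty$ and $m_\infty$ be the values of $h_0$ and $m$ for $U_\infty$ at time $T$. Apply \eqref{eq:freeprop} to the free solution joining $Y(t)$ at time $T$ to $U(t)$ at time $t$. Since $Y(t)-U_\infty$ and $\tr R$ are $O(r^\delta)$, we get
\[
h(t)=h_\infty+O(r^\delta),\qquad m(t)=m_\infty+h_\infty\lambda\log r+O(\ell r^\delta).
\]
So if $h$ and $m$ vanish identically, then $h_\infty=0$ and $m_\infty=0$.

Conversely, suppose $h_\infty=0$ and $m_\infty=0$. Then $h$ and $m$ tend to $0$ as $t\to0$. Let $F(t)=\sup_{(0,t]}|m|$. Integrating \eqref{eq:prop} from $0$ gives first $|h(t)|\lesssim t^{2\delta}F(t)$, and then $F(t)\lesssim t^{2\delta}F(t)$. Thus $m$ and $h$ vanish for small $t$, and hence for all $t$.
\end{proof}

\section{Scattering for the linearized Einstein--scalar field equations}\label{sec:scat}

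\subsection{Scattering for one mode}

Let $\mathcal C$ be the space of constrained solutions with $\Gamma=0$ at time $1$. Let $\mathcal C_\infty\subset\V$ consist of the vectors that satisfy the asymptotic constraints and have $\Gamma=0$ at time $T$. For $U\in\mathcal C$ we have $Z(1)=0$, and so
\begin{equation}\label{eq:data}
\En(1)\asymp|\lambda|\big(|\eta(1)|^2+\phi(1)^2\big)+|\lambda|^{-1}\big(|\kappa(1)|^2+\psi(1)^2\big).
\end{equation}

\begin{proposition}\label{prop:mode}
The map $U\mapsto\pi_TU_\infty$ is a linear bijection $\mathcal C\to\mathcal C_\infty$, and
\begin{equation}\label{eq:iso}
|\pi_TU_\infty|^2\asymp\En(1),\qquad|Z_T(U_\infty)|^2\lesssim\En(1).
\end{equation}
Moreover, with $\beta=1+5/\delta$ and for every compact interval $I\subset(0,\infty)$,
\begin{gather}
\sup_{t\in I}\big(|\lambda|^2(|\eta|^2+\phi^2)+|\kappa|^2+\psi^2\big)\lesssim_I|\lambda|\,\En(1),\label{eq:b1}\\
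\sup_{t\le1}\big(\psi^2+\varphi^2\big)\lesssim|\lambda|\,\En(1),\qquad\sup_{t\le1}\big(|\kappa|^2+|\Ups|^2\big)\lesssim|\lambda|^{2\beta}\En(1).\label{eq:b2}
\end{gather}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:constraints}, the map $U\mapsto U_\infty=\Omega U(T)$ is a bijection from the constrained solutions to the vectors satisfying the asymptotic constraints. By \eqref{eq:Omega}, it takes the subspace of solutions $G_t(Z)$ onto $G_T(\R^D)$. The spaces $\mathcal C$ and $\mathcal C_\infty$ are complements of these two subspaces, and $\pi_T$ projects along the second. This proves bijectivity.

Since $\Omega$ fixes the kernel of $\pi_T$, we have $\pi_T\Omega^{\pm1}=\pi_T\Omega^{\pm1}\pi_T$. Therefore
\[
\pi_TU_\infty=\pi_T\Omega\,\hat U(T),\qquad\hat U(T)=\pi_T\Omega^{-1}\pi_TU_\infty .
\]
By \eqref{eq:proj}, \eqref{eq:Omega} and Proposition~\ref{prop:high}, $|\pi_TU_\infty|^2\asymp|\hat U(T)|^2=\En(T)\asymp\En(1)$. Next, integrating the bound for $\dot Z$ from $Z(1)=0$ and using \eqref{eq:tauhigh} gives
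\begin{equation}\label{eq:Z}
|Z(t)|\lesssim\En(1)^{1/2}\qquad(T\le t\le1).
\end{equation}
As $Z_T(U_\infty)=Z(T)+Z_T(\Omega\hat U(T))$, this completes the proof of \eqref{eq:iso}.

For \eqref{eq:b1}, we may assume $1\in I$ and discard the finitely many modes with $I\not\subset[T,\infty)$. On $I$ we have $\tau\asymp_I|\lambda|$, so Proposition~\ref{prop:high} gives the required bound for $\hat U$. It also gives $|Z|\lesssim_I|\lambda|^{-3/2}\En(1)^{1/2}$. Thus $|U-\hat U|=|G_t(Z)|\lesssim_I|\lambda|^{-1/2}\En(1)^{1/2}$, and \eqref{eq:b1} follows.

The solution $U-G_t(Z(T))$ has the same scalar components as $U$, and it equals $\hat U(T)$ at time $T$. Lemma~\ref{lem:low}, applied to this solution, gives $(\phi-\psi\log r)^2+\psi^2\lesssim\En(1)$ for $t\le T$. The first bound in \eqref{eq:b2} now follows exactly as in \eqref{eq:scalarsup}.

For the second bound, recall that $|p_i-p_j|\le2$. On $[T,1]$, Proposition~\ref{prop:high} and \eqref{eq:Z} give $|U|\lesssim T^{-2}|\lambda|\En(1)^{1/2}$, while \eqref{eq:Phi} gives $|\Phi_{1/t}|\lesssim T^{-3}$. For $t\le T$ we have $\Phi_{1/t}U(t)=\Phi_{1/T}Y(t)$ and $|Y(t)|\lesssim|U(T)|$. So for all $t\le1$,
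\[
|\Phi_{1/t}U(t)|\lesssim T^{-5}|\lambda|\,\En(1)^{1/2}\le|\lambda|^\beta\En(1)^{1/2},
\]
by \eqref{eq:tauhigh}. In view of \eqref{eq:pullback}, this is the second bound.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda=0$ we have $R=0$ and $\nu=0$, so the system is the free one and $\Ups,\kappa,\varphi,\psi$ are constant. The two sets of constraints coincide and the gauge conditions are empty. The scattering map of this mode is the identity.

For $\lambda\ne0$, write $\En_\lambda$ for $\En(1)$. By \eqref{eq:data}, these modes contribute an amount comparable to
\[
\sum_{\lambda\ne0}|\lambda|^{2s+1}\En_\lambda
\]
to the squared norm of the Cauchy data. By \eqref{eq:Uinf} and \eqref{eq:iso}, the same is true of the squared norm \eqref{eq:norm} of the asymptotic data with modes $\pi_TU_\infty$. The bijections of Proposition~\ref{prop:mode} therefore assemble into an isomorphism $\Hs_{C,c}\to\Hs_{\infty,c}$ for every $s\in\R$. Part (iii) follows once we identify this map and its inverse with $\mathcal S_\downarrow$ and $\mathcal S_\uparrow$.

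For (i), solve \eqref{eq:ode} for each mode. By \eqref{eq:b1} and dominated convergence, the Fourier series is continuous in time with values in $H^{s+1}\times H^s\times H^{s+1}\times H^s$. Since $|\nu|\lesssim|E|$, the equations place $(\eta,\kappa)$ and $(\phi,\psi)$ in $\mathcal X^s$. The solution is classical, it satisfies the constraints by Lemma~\ref{lem:prop}, and it is unique because each mode is.

Each mode of $(\Ups,\kappa,\varphi,\psi)$ converges as $t\to0$. By \eqref{eq:b2} and dominated convergence, $(\varphi,\psi)$ converges in $H^s$ and $(\Ups,\kappa)$ converges in $H^{s+\frac12-\beta}\subset C^3$. Define $X$ by $X_0=0$ and $\mathrm iX_\lambda=-Z_T(U_\infty)$. Then $X\in H^{s+\frac12}$ by \eqref{eq:iso}. Its gauge transformation replaces each $U_\infty$ by $\pi_TU_\infty$. This proves (i), and shows that $\mathcal S_\downarrow$ is the isomorphism above.

For (ii), apply (i) to the preimage of the given data under this isomorphism. The gauge transformation changes $\Ups$ and $\kappa$ by time-independent terms in $H^{s-\frac12}\subset C^3$, so the transformed solution converges to the given data in the sense of \eqref{eq:conv}. Now suppose that a solution as in (i), transformed by some vector field $X'$, has this limit. For $\lambda\ne0$, the given mode is $U_\infty+G_T(\mathrm iX'_\lambda)$, and it is fixed by $\pi_T$. Hence it equals $\pi_TU_\infty$. By Proposition~\ref{prop:mode} the solution is the one just constructed, and by Lemma~\ref{lem:gauge} $X'-X$ is constant. This proves (ii), and shows that $\mathcal S_\uparrow=\mathcal S_\downarrow^{-1}$.
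\end{proof}

\end{document}
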